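\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremL}{Theorem A for Lie algebras}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\Ext{\mathsf{Ext}}
\def\ff{\mathfrak{f}}
\def\epi{\twoheadrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title[Commutator width and the pronilpotent completion]{Commutator width and the second homology of the pronilpotent completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Basok, Ivanov and Mikhailov that $H_2(\widehat F)$ is not cotorsion, where $\widehat F$ is the pronilpotent completion of a free group of rank at least two.
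\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\widehat G=\varprojlim G/\gamma_n(G)$ be the pronilpotent completion of a group $G$, where $\gamma_1(G)=G$ and $\gamma_{n+1}(G)=[\gamma_n(G),G]$. All homology is that of discrete groups, with integer coefficients. An abelian group $C$ is \emph{cotorsion} when $\Ext(\QQ,C)=0$. The purpose of this note is to give a new proof of the main result of \cite{BIM}.

\begin{theoremA}[Basok--Ivanov--Mikhailov]
If $F$ is a free group of rank at least two, finite or infinite, then $H_2(\widehat F)$ is not cotorsion.
\end{theoremA}

We write $[g,h]=ghg^{-1}h^{-1}$ and $G'=[G,G]$. For $w\in G'$, let $\cl(w)$ be the least number of commutators in $G$ whose product is $w$. The supremum of $\cl$ on $G'$ is the \emph{commutator width} of $G$. Theorem A is deduced from the following criterion.

\begin{theoremB}
Let $G$ be a group of finite commutator width. Suppose that for infinitely many primes $p$ there are a group $E_p$ of infinite commutator width and a central subgroup $M_p\subseteq E_p$, annihilated by $p$, such that $E_p/M_p$ is a quotient of $G$. Then $H_2(G)$ is not cotorsion.
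\end{theoremB}

For $F$ of rank two, $\widehat F$ has commutator width at most two and maps onto the completed lamplighter group $\FF_p[[x]]\rtimes\ZZ$. The group $E_p$ will be a Heisenberg extension of this quotient, in which commutator length is bounded below using the rank of a matrix. Apart from basic algebra, the proof uses only the classical Hopf formula.

\subsection{Earlier work}
Bousfield \cite{Bousfield} showed that $H_2(\widehat F)$ is uncountable, and Ivanov and Mikhailov \cite{IM} showed that it is not divisible.

The proof of Theorem A in \cite{BIM} has two parts, both concerned with $L=\ZZ\wr\ZZ$. First, the cokernel of $H_2(\widehat F)\oplus H_2(L)\to H_2(\widehat L)$ is shown to be cotorsion, by a theorem of Barnea and Shelah \cite{BS} on inverse limits. Second, the cokernel of $H_2(L)\to H_2(\widehat L)$ is shown not to be cotorsion. This is the long part. It requires an explicit integral series in two variables with a pattern of gaps, called a sieve, modulo every prime, together with a theory comparing sieves with ranks.

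Neither part is needed here. Finite commutator width lets us close up any product of commutators to a homology class at the cost of two more commutators, and this replaces the first part. The primes are treated independently, because the cotorsion hypothesis itself glues the resulting classes together. So no series has to be constructed: it is enough to know that $\FF_p[[x]]$ is uncountable and $\FF_p(x)$ is countable.

Several ingredients are borrowed. From \cite{BIM} we keep the idea of contradicting a rank bound independent of $p$ by reducing modulo a large prime. The use of lamplighter quotients goes back to Ivanov and Mikhailov, and our pairing $\beta$ is a coordinate version of the twisted tensor product in \cite[Prop.~2.1]{IM}, which was recently used also in \cite{Golub}. Heisenberg groups of infinite commutator width are classical; see \cite{Cassidy}. Lemma \ref{lem:cotorsion} is a standard property of cotorsion groups (cf.\ \cite[\S 54]{Fuchs}). Lemma \ref{lem:width} is a standard successive approximation (cf.\ \cite[\S 1.2]{Segal} and \cite[Prop.~4.1]{IM}). We prove both lemmas in full. What we have not found in the literature is Theorem B and the resulting route to Theorem A.

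\subsection{Structure of the paper}
Theorem B is proved in Section \ref{sec:cotorsion}, the groups $E_p$ are built in Section \ref{sec:lamplighter}, and Theorem A is obtained in Section \ref{sec:proofA}. Section \ref{sec:lie}, which is not needed for Theorem A, treats the analogue for Lie algebras over $\ZZ$, also due to \cite{BIM}.

\section{Cotorsion groups}\label{sec:cotorsion}

\subsection{Simultaneous congruences}
We need only one property of cotorsion groups.

\begin{lemma}\label{lem:cotorsion}
If $C$ is cotorsion, then the map $C\to\prod_{p\text{ prime}} C/pC$ is surjective.
\end{lemma}

\begin{proof}
Let $P$ be the free abelian group with basis consisting of $e$ and one element $e_p$ for each prime $p$. The kernel $N$ of the map $P\to\QQ$, $e\mapsto 1$, $e_p\mapsto 1/p$, has the elements $e-pe_p$ as a basis. Since $P/N$ embeds in $\QQ$, the group $\Ext(P/N,C)$ is a quotient of $\Ext(\QQ,C)=0$. Thus, for any elements $c_p\in C$, the homomorphism $N\to C$, $e-pe_p\mapsto c_p$, extends to a homomorphism $h:P\to C$. Then $h(e)-c_p=p\,h(e_p)$ for all $p$.
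\end{proof}

\subsection{Proof of Theorem B}
Let $c$ be the commutator width of $G$, and let $S$ be the given infinite set of primes. Write $G=\Phi/R$ with $\Phi$ free. Hopf's formula \cite[Th.~II.5.3]{Brown} states that
\[
H_2(G)\cong (R\cap\Phi')/[R,\Phi].
\]
For $p\in S$, lift the epimorphism $\Phi\epi G\epi E_p/M_p$ to a homomorphism $\rho_p:\Phi\to E_p$. It sends $R$ into $M_p$, which is central and annihilated by $p$. Hence its restriction to $R\cap\Phi'$ factors through $H_2(G)/pH_2(G)$.

Since $E_p=\rho_p(\Phi)M_p$ and $M_p$ is central, we have $\rho_p(\Phi')=E_p'$. So we can choose $w_p\in\Phi'$ with $\cl(\rho_p(w_p))>p$. The image of $w_p$ in $G$ is a product of $c$ commutators. Lifting them to $\Phi$, we get
\[
w_p=r_pv_p,\qquad r_p\in R\cap\Phi',\qquad v_p\in\Phi',\quad \cl(v_p)\le c.
\]

Suppose that $H_2(G)$ is cotorsion. By Lemma \ref{lem:cotorsion} there is a single $r\in R\cap\Phi'$ which has the same image as $r_p$ in $H_2(G)/pH_2(G)$ for every $p\in S$. Then $\rho_p(r)=\rho_p(r_p)$, and so
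\[
p<\cl(\rho_p(w_p))=\cl(\rho_p(rv_p))\le \cl(r)+c
\]
for every $p\in S$. Here $\cl(r)$ is computed in $\Phi$ and does not depend on $p$. This is impossible, since $S$ is infinite. \qed

\section{The completed lamplighter group}\label{sec:lamplighter}

\subsection{Definition}
Fix a prime $p$, and put $A=\FF_p[[x]]$ and $t=1+x$. Let $L_p=A\rtimes\ZZ$ be the group with multiplication
\[
(f,m)(g,n)=(f+t^mg,\ m+n).
\]

\subsection{A matrix-valued pairing}\label{subsec:pairing}
Let $k=\FF_p(x)=\FF_p(t)$, and consider the $k$-span of $A$ in the field of Laurent series $\FF_p((x))$. It is infinite-dimensional, because $k$ is countable and $A$ is not. Choose a basis $(e_i)_{i\in I}$ of this span consisting of elements of $A$, with $\{1,2,\dots\}\subseteq I$. We denote by $f_i\in k$ the coordinates of $f\in A$ in this basis.

Let $M_p$ be the additive group of $I\times I$ matrices over $k$ with finitely many non-zero entries. It is annihilated by $p$. Let $\sigma$ be the automorphism of $k$ with $\sigma(t)=t^{-1}$, and define
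\begin{equation}\label{eq:beta}
\beta:A\times A\to M_p,\qquad \beta(f,g)=\bigl(f_i\,\sigma(g_j)\bigr)_{i,j\in I}.
\end{equation}
This map is biadditive and satisfies
\[
\beta(tf,tg)=\beta(f,g),\qquad \rk\beta(f,g)\le 1.
\]
Since $\beta(e_i,e_j)$ is the $(i,j)$ matrix unit, the matrix
\begin{equation}\label{eq:J}
J_n=\sum_{i=1}^n\bigl(\beta(e_{2i-1},e_{2i})-\beta(e_{2i},e_{2i-1})\bigr)
\end{equation}
has rank $2n$.

\subsection{A central extension}
By biadditivity, $M_p\times A$ is a group under the operation $(z,f)(z',g)=(z+z'+\beta(f,g),f+g)$. By the invariance of $\beta$, the map $(z,f)\mapsto(z,tf)$ is an automorphism of this group. Let $E_p$ be the corresponding semidirect product with $\ZZ$, so that
\begin{equation}\label{eq:law}
(z,f,m)(z',g,n)=\bigl(z+z'+\beta(f,t^mg),\ f+t^mg,\ m+n\bigr).
\end{equation}
The elements $(z,0,0)$ form a central subgroup, which we identify with $M_p$, and $E_p/M_p\cong L_p$.

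\begin{proposition}\label{prop:infinite}
The group $E_p$ has infinite commutator width.
\end{proposition}

\begin{proof}
Write $z(u)$ for the first coordinate of $u\in E_p$. By \eqref{eq:law},
\begin{equation}\label{eq:defect}
\rk\bigl(z(uv)-z(u)-z(v)\bigr)\le 1\qquad\text{for all }u,v\in E_p.
\end{equation}
We claim that $\rk z([u,v])\le 3$. Multiplying $u$ and $v$ by central elements does not change $[u,v]$, so we may assume $z(u)=z(v)=0$. Then $z(uv)$ and $z(vu)$ have rank at most one, and the claim follows by applying \eqref{eq:defect} to the product $[u,v]\cdot vu=uv$. Using \eqref{eq:defect} again, we obtain
\[
\rk z(w)\le 4\cl(w)\qquad\text{for all }w\in E_p'.
\]
On the other hand, \eqref{eq:law} gives $[(0,f,0),(0,g,0)]=(\beta(f,g)-\beta(g,f),0,0)$. Hence $(J_n,0,0)$ lies in $E_p'$, and its commutator length is at least $n/2$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proofA}

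A free group of rank at least two retracts onto one of rank two. By functoriality, the second homology of the completion of the latter is a direct summand of that of the former. A direct summand of a cotorsion group is cotorsion, so we may assume that $F$ is free on two generators $a,b$. We abbreviate $\gamma_n=\gamma_n(F)$.

\begin{lemma}\label{lem:width}
Every $w\in[\widehat F,\widehat F]$ equals $[u,a][v,b]$ for some $u,v\in\widehat F$.
\end{lemma}

\begin{proof}
We construct $u_n,v_n\in F$ for $n\ge2$ such that $w=[u_n,a][v_n,b]$ in $F/\gamma_n$, starting with $u_2=v_2=1$. The commutator induces a biadditive map
\[
\gamma_{n-1}/\gamma_n\times F/\gamma_2\longrightarrow\gamma_n/\gamma_{n+1}
\]
whose values generate the target. So each element of $\gamma_n/\gamma_{n+1}$ has the form $[u',a][v',b]$ with $u',v'\in\gamma_{n-1}$. Given $u_n$ and $v_n$, we can therefore choose $u',v'\in\gamma_{n-1}$ with
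\[
w=[u_n,a][v_n,b][u',a][v',b]\quad\text{in }F/\gamma_{n+1}.
\]
The last two factors are central in $F/\gamma_{n+1}$. By the identity $[gh,y]=g[h,y]g^{-1}[g,y]$, the right-hand side equals $[u_nu',a][v_nv',b]$. Put $u_{n+1}=u_nu'$ and $v_{n+1}=v_nv'$. As $u',v'\in\gamma_{n-1}$, both sequences converge in $\widehat F$, and their limits are the required $u$ and $v$.
\end{proof}

\begin{lemma}\label{lem:onto}
For every prime $p$ there is an epimorphism $\widehat F\epi L_p$.
\end{lemma}

\begin{proof}
In $L_p$ we have $[(0,1),(f,0)]=(xf,0)$, and $\gamma_{n+1}(L_p)\subseteq x^nA$ for $n\ge 1$. So the assignment $a\mapsto(1,0)$, $b\mapsto(0,1)$ gives compatible homomorphisms $F/\gamma_{n+1}\to L_p/x^nA$. Their limit is a homomorphism $\widehat F\to L_p$. Define $a_0=a$ and $a_{i+1}=[b,a_i]$. Then $a_i$ lies in $\gamma_{i+1}$ and maps to $(x^i,0)$. For any integers $m,c_0,c_1,\dots$, the product $\bigl(\prod_{i\ge0}a_i^{c_i}\bigr)b^m$ converges in $\widehat F$ and maps to $\bigl(\sum c_ix^i,m\bigr)$.
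\end{proof}

By Lemma \ref{lem:width}, the group $\widehat F$ has finite commutator width. By Lemma \ref{lem:onto} and Proposition \ref{prop:infinite}, the groups $M_p\subseteq E_p$ satisfy the hypothesis of Theorem B for $G=\widehat F$ and every prime $p$. Hence $H_2(\widehat F)$ is not cotorsion. \qed

\begin{remark}
The two lemmas do not use freeness. For a group $G$ with $d$ generators, the proof of Lemma \ref{lem:width} shows that $\widehat G$ has commutator width at most $d$. The proof of Lemma \ref{lem:onto} needs only a homomorphism $G\to L_p$ whose image contains $(1,0)$ and $(0,1)$, and these two elements generate a copy of $\ZZ/p\wr\ZZ$. Thus $H_2(\widehat G)$ is not cotorsion whenever $G$ is finitely generated and maps onto $\ZZ/p\wr\ZZ$ for infinitely many primes $p$.
\end{remark}

\section{Lie algebras}\label{sec:lie}

For a Lie algebra $\mathfrak g$ over $\ZZ$, we take $H_2(\mathfrak g)$ to be the middle homology of the Chevalley--Eilenberg complex $\Lambda^3\mathfrak g\to\Lambda^2\mathfrak g\to\mathfrak g$. Its differentials are
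\[
y_1\wedge y_2\wedge y_3\mapsto\sum_{\text{cyclic}}[y_1,y_2]\wedge y_3,
\qquad y_1\wedge y_2\mapsto[y_1,y_2].
\]
This is the same group as in \cite[\S 6]{BIM}.

\begin{theoremL}
If $\ff$ is a free Lie algebra over $\ZZ$ of rank at least two, then $H_2(\widehat\ff)$ is not cotorsion.
\end{theoremL}

\begin{proof}
Passing to a retract, assume that $\ff$ is free on $a,b$. Then $\widehat\ff=\prod_{n\ge1}\ff_n$ is the product of the homogeneous components of $\ff$. Since $\ff_{n+1}=[\ff_n,a]+[\ff_n,b]$, every element of $[\widehat\ff,\widehat\ff]$ has the form $[u,a]+[v,b]$ with $u,v\in\widehat\ff$.

Fix a prime $p$, and let $\mathfrak l_p=A\oplus\ZZ$ with bracket $[(f,m),(g,n)]=(mxg-nxf,0)$. The homomorphism $a\mapsto(1,0)$, $b\mapsto(0,1)$ sends $\ff_n$ into $x^{n-1}A$ for $n\ge2$, and sends $(\operatorname{ad}b)^i(a)$ to $(x^i,0)$. It therefore extends to an epimorphism $\widehat\ff\epi\mathfrak l_p$.

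Define $\beta$ by \eqref{eq:beta}, but now with $\sigma(x)=-x$, and put $\omega(f,g)=\beta(f,g)-\beta(g,f)$. Then $\omega(xf,g)+\omega(f,xg)=0$. The map
\[
\Lambda^2\mathfrak l_p\to M_p,\qquad (f,m)\wedge(g,n)\mapsto\omega(f,g),
\]
sends the boundary of $(g_1,m_1)\wedge(g_2,m_2)\wedge(g_3,m_3)$ to
\[
\sum_{\text{cyclic}}m_1\bigl(\omega(xg_2,g_3)+\omega(g_2,xg_3)\bigr)=0.
\]
So it induces a homomorphism $\omega_p:H_2(\widehat\ff)\to M_p$ vanishing on $pH_2(\widehat\ff)$. If $\xi$ is represented by a sum of $d$ wedges, then $\rk\omega_p(\xi)\le 2d$ for every $p$.

Lift $(e_1,0),\dots,(e_{2p},0)$ to $y_1,\dots,y_{2p}\in\widehat\ff$, and write $\sum_{i=1}^p[y_{2i-1},y_{2i}]=[u,a]+[v,b]$. The cycle
\[
\sum_{i=1}^p y_{2i-1}\wedge y_{2i}-u\wedge a-v\wedge b
\]
defines a class $\xi_p$. The matrix $\omega_p(\xi_p)$ differs from the matrix $J_p$ of \eqref{eq:J} by a matrix of rank at most $4$, so $\rk\omega_p(\xi_p)\ge 2p-4$. If $H_2(\widehat\ff)$ were cotorsion, Lemma \ref{lem:cotorsion} would give one class $\xi$ with $\omega_p(\xi)=\omega_p(\xi_p)$ for all $p$. This contradicts the bound $\rk\omega_p(\xi)\le2d$ when $p$ is large.
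\end{proof}

\end{document}
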